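\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Two Types Suffice: A Short Proof of the\\ Three Forms of Optimal Delegation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biased agent can pay to learn the state before he chooses from a delegation set. Ball and Gao (2024) prove that a set that is optimal for the principal must be hollow, an interval, or high-point. We give a short, self-contained proof of their theorem, under the same assumptions and with all of its strict inequalities. We hold fixed the payoffs of two types, the uninformed agent and the highest informed agent, and enlarge the delegation set once. This step determines the shape of the set without any classification of its gaps.
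\end{abstract}

\section{Introduction}

Discretion rewards learning. In the delegation problem of \citet{H}, the agent already knows the state, and the principal restricts his choices only to contain his bias. If the agent must pay for his information, then the same restrictions also determine how much he learns.

\citet{BG} study this problem for an upward-biased agent (he) who chooses the probability with which he observes the state. Their main characterization, Theorem~1, says that the principal (she) offers one of three kinds of sets. A \emph{hollow} set has one gap, whose endpoints are equally good for the uninformed agent. An \emph{interval} ends between the two players' ex ante favorite decisions. A \emph{high-point} set adds to an interval one decision that exceeds the agent's favorite in every state.

We give a simpler proof of that theorem. The principal has a reason to withhold a decision from only two types of the agent. The first is the uninformed agent, whose choice she wants to control and whose payoff discourages effort. The second is the highest type, the only one whose payoff enters her informed-agent payoff with a negative weight. She may therefore add, all at once, the decisions that tempt neither type. Each type is tempted by an interval of decisions, so an optimal set is the complement of two intervals, up to redundant decisions. The shape of the set can be read off from this description. Moving the cap and opening a small gap then give the strict inequalities.

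Section~\ref{sec:model} states the model, and Section~\ref{sec:problems} sets up each player's problem. Section~\ref{sec:optimal} states the theorem and the steps leading to it. Appendix~\ref{sec:proofs} proves every step from the primitives.

\subsection{Related literature}

The closest work is the proof of \citet{BG}, the only earlier proof of the theorem that we know.\footnote{Numbering and comparisons refer to their arXiv version of November 2023. Their Theorems~2 and~3, on which form arises and on the principal's preferred bias, are separate results that we do not treat.} They first solve the informed-agent problem (their Lemma~3), using an existence argument in the Hausdorff metric. Next they restrict the possible gaps, with a different improvement in each of four cases (Lemma~4). They then divide into three cases according to the highest permitted decision, drawing on comparative statics for hollow sets (part of Lemma~5) and on the implicit function theorem.

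Our contribution is to replace the gap-by-gap analysis with one explicit enlargement, which identifies the whole set. We also replace the differentiation of a gap's endpoints with a uniform bound on what any type loses from the gap. We need no existence result and do not solve the informed-agent problem.

Several ingredients are not ours. Lemma~\ref{lem:rep} is the representation that Ball and Gao take from \citet{KM} and \citet{KK}; it rests on the usual envelope argument \citep{MS}. Lemma~\ref{lem:cutoff} is a calculation from Ball and Gao's proof of their Lemma~3. The observation that added decisions can raise effort and the principal's informed-agent payoff together is theirs. So are the ideas of raising the cap, exploiting a kink at the agent's ex ante favorite decision, and opening a small gap there.

A gap around the uninformed agent's favorite decision appears earlier in \citet{Sz}, where the agent is unbiased, and in \citet{Se}, where information is exogenous. Our enlargement can be viewed as a two-type version of Szalay's exclusion of a single interval. \citet{Kl} and \citet{AU} also analyze delegation through the agent's indirect utility. They use linear programming, whereas effort makes the objective here nonlinear.

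\section{Model}\label{sec:model}

The model and assumptions are those of \citet{BG}.

\subsection{Delegation setting}

The state $\theta$ has distribution $F$, with a continuous density $f>0$ on $[\lo,\hi]$. The principal offers a nonempty compact set $D\subset\R$. The agent then picks an effort $e\in[0,1)$ at cost $c(e)$. He observes $\theta$ with probability $e$, independently of the state, and otherwise observes nothing. Finally, he picks a decision in $D$, resolving ties as the principal prefers. The cost $c$ is $C^2$, with $c(0)=c'(0)=0$, $c''>0$ on $(0,1)$, and $c'(e)\to\infty$ as $e\uparrow1$.

\subsection{Decision preferences}

Decision $y$ gives the principal and the agent
\[
u_P(y,\theta)=\theta y+a(y),\qquad u_A(y,\theta)=t(\theta)y+a(y),
\]
where $t(\theta)=\theta+b(\theta)$. The function $a$ is strictly concave and $C^2$, and the bias $b$ is $C^1$ with $t'=1+b'>0$. The interior of the range of $-a'$ contains $\theta$ and $t(\theta)$ for every state $\theta$. With $B=b/t'$, assume:
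\begin{enumerate}[label=A\arabic*.]
\item $f+(Bf)'>0$ on $[\lo,\hi]$.
\item $b(\lo)\ge0$, $b(\hi)>0$, and $\E[b]>0$.
\item $t(\lo)<\E[\theta]$.
\end{enumerate}
By A1, the continuous function $W=F+Bf$ is strictly increasing.

We call an agent who has observed $\theta$ \emph{type} $\theta$. His utility is strictly concave in $y$, with a peak at the decision $y_A(\theta)$ given by $-a'(y_A(\theta))=t(\theta)$, so it tends to $-\infty$ in both directions. Preferences satisfy \emph{single crossing}: if $y<y'$, then $u_A(y',\theta)-u_A(y,\theta)$ is strictly increasing in $\theta$.

Define $\theta_0\in(\lo,\hi)$ by $t(\theta_0)=\E[t]$. Then
\begin{equation}\label{eq:exante}
\E[u_A(y,\theta)]=u_A(y,\theta_0),\qquad
\E[u_P(y,\theta)]=u_A(y,\theta_0)-y\,\E[b].
\end{equation}
Thus the uninformed agent ranks decisions as type $\theta_0$ does. Write
\[
\ell=y_A(\lo),\qquad m=y_A(\theta_0),\qquad h=y_A(\hi),
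\]
and define $p$ by $-a'(p)=\E[\theta]$. The decisions $p$ and $m$ are the ex ante favorites of the principal and the agent (Ball and Gao's $y_{P,0}$ and $y_{A,0}$). By A2 and A3,
\[
\ell<p<m<h.
\]
Throughout, $x\wedge y=\min\{x,y\}$ and $x^+=\max\{x,0\}$.

\section{The players' optimization problems}\label{sec:problems}

\subsection{Agent's problem}

Let $v_D(\theta)=\max_{y\in D}u_A(y,\theta)$ be the payoff of type $\theta$. By \eqref{eq:exante}, information is worth
\[
\Delta(D)=\E[v_D(\theta)]-v_D(\theta_0)\ge0
\]
to the agent. His effort is $e(D)=(c')^{-1}(\Delta(D))$, which is strictly increasing in $\Delta(D)$.

\subsection{Principal's problem}

Let $P_0(D)$ and $P_1(D)$ be the principal's expected payoffs when an uninformed and an informed agent, respectively, choose from $D$. A set is \emph{optimal} if it maximizes
\[
U(D)=(1-e(D))P_0(D)+e(D)P_1(D).
\]
A set is \emph{minimal} if each of its decisions is the unique best choice of some type. Decisions that are never chosen do not affect payoffs, so the theorem, here as in \citet{BG}, concerns minimal sets.

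\section{Optimal delegation}\label{sec:optimal}

\subsection{Informed-agent benchmark}

We need two known facts about an informed agent. The first expresses the principal's payoff through the payoffs of the types.

\begin{lem}[Utility representation]\label{lem:rep}
Every delegation set $D$ satisfies
\[
P_1(D)=\int_{\lo}^{\hi}v_D\de W+B(\lo)f(\lo)\,v_D(\lo)-B(\hi)f(\hi)\,v_D(\hi).
\]
\end{lem}

By A1 and A2, only type $\hi$ has a negative weight. The second fact defines the cutoff that appears in the theorem. Let
\[
H(s)=\int_s^{\hi}(\theta-t(s))f(\theta)\de\theta.
\]

\begin{lem}[Cutoff]\label{lem:cutoff}
The function $H$ has exactly one zero $\hat\theta$ in $(\lo,\hi)$, and $H>0$ on $[\lo,\hat\theta)$.
\end{lem}

Equivalently, $t(\hat\theta)=\E[\theta\mid\theta\ge\hat\theta]$, which is Ball and Gao's definition of $\hat\theta$. In particular,
\begin{equation}\label{eq:order}
p<y_A(\hat\theta)<h.
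\end{equation}

\subsection{Structure of optimal delegation}

At an optimum, no type can be helped by new decisions unless type $\theta_0$ or type $\hi$ is helped too.

\begin{lem}[Two types]\label{lem:two}
Let $D$ be optimal. Then $e(D)>0$ and $P_1(D)>P_0(D)$. If $D'\supseteq D$ is a delegation set such that $v_{D'}$ and $v_D$ agree at $\theta_0$ and at $\hi$, then they agree everywhere.
\end{lem}

To use this lemma, define $y_0\le m\le y_1$ and $z\le h$ by
\begin{equation}\label{eq:levels}
u_A(y_0,\theta_0)=u_A(y_1,\theta_0)=v_D(\theta_0),\qquad u_A(z,\hi)=v_D(\hi).
\end{equation}
Type $\theta_0$ gains only from decisions in $(y_0,y_1)$, and type $\hi$ gains only from decisions above $z$. Neither gains from the set
\begin{equation}\label{eq:C}
C=[\ell\wedge y_0,z]\setminus(y_0,y_1).
\end{equation}
Applying Lemma~\ref{lem:two} to $D\cup C$ shows that $D$ already contains $C$. Minimality leaves room for at most one more decision.

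\begin{lem}[Shape]\label{lem:shape}
Let $D$ be optimal and minimal, let $d=\max D$, and define $y_0,y_1$ by \eqref{eq:levels}.
\begin{enumerate}[label=(\roman*)]
\item If $d\le h$, then $D=[\ell\wedge y_0,d]\setminus(y_0,y_1)$.
\item If $d>h$, then $D=[\ell\wedge y_0,y_0]\cup\{d\}$ and $y_0<m<y_1\le d$.
\end{enumerate}
\end{lem}

We can now state the characterization.

\begin{thm}[Three forms; Ball and Gao]\label{thm:main}
Every optimal, minimal delegation set $D$ has one of the following forms.
\begin{enumerate}[label=\Roman*.]
\item Hollow: $D=[\ell\wedge y_0,y_0]\cup[y_1,y_2]$, where $y_0<m<y_1\le y_2$, $y_2>y_A(\hat\theta)$, and $\E[u_A(y_0,\theta)]=\E[u_A(y_1,\theta)]$.
\item Interval: $D=[\ell,y_0]$, where $p<y_0<m$.
\item High-point: $D=[\ell\wedge y_0,y_0]\cup\{\bar y\}$, where $y_0<m<h<\bar y$ and $\E[u_A(y_0,\theta)]>\E[u_A(\bar y,\theta)]$.
\end{enumerate}
\end{thm}

The sets in Lemma~\ref{lem:shape}(ii) already have form I or III. For those in (i), it remains to bound the cap and to exclude $m$. Raising a cap that lies below $y_A(\hat\theta)$ increases both effort and $P_1$. Such a cap can be optimal only if raising it lowers $P_0$, which places it between $p$ and $m$. A cap at $m$ sits at a convex kink of the principal's payoff. Finally, if $m$ is interior to $D$, then a gap that lowers the uninformed decision by $\eps$ costs every type $O(\eps^2)$ and gives the principal a gain of order $\eps$.

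\section{Conclusion}

The payoffs of two types determine an optimal delegation set. The proof also shows where the assumptions matter. The shape in Lemma~\ref{lem:shape} depends on the cost function only because effort is strictly increasing in the value of information; smoothness of the cost enters afterward, in bounding the cap and excluding $m$. Assumption A1 enters only through the monotonicity of $W$. The theorem therefore remains true if A1 is weakened to the requirement that $F+Bf$ be strictly increasing, whether or not $Bf$ is differentiable.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:rep}}

The functions $u_A(y,\cdot)$, for $y\in D$, have a common Lipschitz constant, so $v_D$ is Lipschitz. If type $\theta$ chooses $y$, then $u_A(y,\cdot)$ touches $v_D$ from below at $\theta$. Hence, for almost every $\theta$, we have $v_D'(\theta)=t'(\theta)y$ and
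\[
u_P(y,\theta)=v_D(\theta)-b(\theta)y=v_D(\theta)-B(\theta)v_D'(\theta).
\]
Thus $P_1(D)=\int v_D\de F-\int Bf\,v_D'\de\theta$. Integrating the second term by parts gives the formula. \qed

\subsection{Proof of Lemma~\ref{lem:cutoff}}

We have $H'=bf-t'(1-F)=t'(W-1)$. Also, $H(\lo)>0=H(\hi)$ by A3, and $H'(\hi)>0$ by A2. Since $W$ is strictly increasing, $H$ falls strictly from a positive value to a negative minimum and then rises strictly to $H(\hi)=0$. \qed

\subsection{Proof of Lemma~\ref{lem:two}}

Consider any delegation sets $D\subseteq D'$ such that $v_D$ and $v_{D'}$ agree at $\theta_0$ and $\hi$ but not everywhere. In this proof, primes mark values at $D'$. We have $v_{D'}\ge v_D$, and by continuity the inequality is strict on an interval. Hence $e'>e$, and $P_1'>P_1$ by Lemma~\ref{lem:rep}. The uninformed agent's old choice remains optimal for him, so tie-breaking gives $P_0'\ge P_0$. Provided that $P_1\ge P_0$, it follows that
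\begin{equation}\label{eq:compare}
U'-U=(1-e')(P_0'-P_0)+e'(P_1'-P_1)+(e'-e)(P_1-P_0)>0.
\end{equation}

This comparison applies to $\{p\}\subset\{\ell,p\}$: types $\theta_0$ and $\hi$ prefer $p$, type $\lo$ strictly prefers $\ell$, and $P_1=P_0$ at a singleton. An optimal set $D$ therefore satisfies
\[
U(D)>U(\{p\})=\max_y\E[u_P(y,\theta)]\ge P_0(D).
\]
That is, $e(D)(P_1(D)-P_0(D))>0$, which is the first claim. The proviso thus holds at $D$, and \eqref{eq:compare} gives the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:shape}}

Define $z$ and $C$ by \eqref{eq:levels} and \eqref{eq:C}. The set $D$ contains $y_0$ or $y_1$, and it misses both $(y_0,y_1)$ and $(z,h]$. By single crossing, type $\hi$ weakly prefers $y_1$ to $y_0$. Hence $u_A(y_0,\hi)\le v_D(\hi)$, so $y_0\le z$ and $\ell\wedge y_0\in C$.

Each $y\in C$ is the unique favorite of some type among all decisions outside $(y_0,y_1)$. If $y\ge\ell$, take the type whose peak is $y$. If $y<\ell$, then $y=y_0$, and we take type $\lo$. He strictly prefers $y_0$ to lower decisions because his peak is $\ell$, and to decisions in $[y_1,\infty)$ by single crossing. Now Lemma~\ref{lem:two} gives $v_{D\cup C}=v_D$, and $D$ lies outside $(y_0,y_1)$. Therefore $C\subseteq D$.

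Every type prefers $\ell\wedge y_0$ to all lower decisions, so minimality gives $D\cap(-\infty,h]=C$. This proves (i).

Suppose that $d>h$. Every type prefers the lower of two decisions above $h$, so minimality gives $D=C\cup\{d\}$. Also by minimality, some type strictly prefers $d$ to all of $C$. By single crossing, so does type $\hi$. Since $u_A(z,\hi)=v_D(\hi)$, we get $z\notin C$, that is, $y_0<z<y_1$. Hence $C=[\ell\wedge y_0,y_0]$ and $y_0<m<y_1\le d$. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take $d,y_0,y_1$ from Lemma~\ref{lem:shape}. If $d>h$, then by \eqref{eq:exante} and \eqref{eq:order} the set $D$ is hollow when $d=y_1$ and high-point when $d>y_1$.

Assume from now on that $d\le h$. We have $d>\ell$, since otherwise every type would choose $d$ and effort would be zero. Let $e=e(D)\in(0,1)$. As a function of $(P_0,P_1,\Delta)$, the objective $U$ is continuously differentiable near the values at $D$. Its partial derivatives at those values are
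\begin{equation}\label{eq:partials}
1-e,\qquad e,\qquad \frac{P_1(D)-P_0(D)}{c''(e)},
\end{equation}
and all three are strictly positive by Lemma~\ref{lem:two}.

\paragraph{Bounding the cap} We claim that
\begin{equation}\label{eq:cap}
d>y_A(\hat\theta)\quad\text{or}\quad p<d<m.
\end{equation}
Suppose that $d\le y_A(\hat\theta)$, and offer $D\cup[d,x]$ for $x\in[d,h)$. An agent whose peak $y$ exceeds $d$ now chooses $x\wedge y$, and all other choices are unchanged. Write $x=y_A(s)$, so that $a'(x)=-t(s)$. By dominated convergence, the right derivatives in $x$ are
\begin{equation}\label{eq:derivs}
\begin{gathered}
\partial_xP_0=(\E[\theta]-t(s))\,\mathbf 1\{x<m\},\qquad \partial_xP_1=H(s),\\
\partial_x\Delta=\E\big[(t(\theta)-t(s))^+\big]-\big(\E[t(\theta)-t(s)]\big)^+.
\end{gathered}
\end{equation}
At $x=d$, we have $\partial_xP_1\ge0$ by Lemma~\ref{lem:cutoff}. Also $\partial_x\Delta>0$, because $t(\theta)-t(s)$ takes each sign with positive probability. Optimality and \eqref{eq:partials} force $\partial_xP_0<0$, which means $p<d<m$. This proves \eqref{eq:cap}.

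\paragraph{Excluding the agent's ex ante favorite} Suppose that $m\in D$. Then $y_0=y_1=m$, so $D=[\ell,d]$ with $d\ge m$.

If $d=m$, consider the sets $[\ell,x]$ for $x$ near $m$. The calculation in \eqref{eq:derivs} applies on both sides of $m$. Thus $P_1$ and $\Delta$ are differentiable at $m$, whereas $P_0$ has left derivative $-\E[b]$ and right derivative $0$. The right derivative of $U$ exceeds its left derivative by $(1-e)\E[b]>0$, which is impossible at a maximum.

If $d>m$, remove from $D$ the interval $(m-\eps,m_\eps)$ of decisions that type $\theta_0$ strictly prefers to $m-\eps$. For small $\eps>0$, both endpoints lie in $D$. Type $\theta_0$, whose peak is $m$, loses
\[
\eta=u_A(m,\theta_0)-u_A(m-\eps,\theta_0)=O(\eps^2).
\]
No type loses more. Indeed, moving from a removed decision to either endpoint costs type $\theta_0$ at most $\eta$; by single crossing, moving down costs lower types less, and moving up costs higher types less. Hence $\Delta$ changes by $O(\eps^2)$, and by Lemma~\ref{lem:rep} so does $P_1$. By \eqref{eq:exante} and tie-breaking, the uninformed agent chooses $m-\eps$, and $P_0$ rises by $\eps\,\E[b]-\eta$. By \eqref{eq:partials}, $U$ changes by $(1-e)\,\eps\,\E[b]+o(\eps)$. This is positive for small $\eps$, contrary to optimality.

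\paragraph{Identifying the form} We have shown that $m\notin D$, so $y_0<m<y_1$. If $d>m$, then $d\ge y_1$, and \eqref{eq:cap} gives $d>y_A(\hat\theta)$. By Lemma~\ref{lem:shape}(i), $D$ is hollow with $y_2=d$. If $d<m$, then $d=y_0$, and \eqref{eq:cap} and \eqref{eq:order} give $d>p>\ell$. Hence $D=[\ell,y_0]$ with $p<y_0<m$. \qed

\end{document}
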